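\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Cerf's Theorem]{A Short Proof of Cerf's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof that every orientation preserving
diffeomorphism of the $3$-sphere is isotopic to the identity, and
therefore extends over the $4$-ball. The method is to cut embedded
$2$-spheres in $\R^3$, according to the signs of their horizontal
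tangencies, into pieces that can be made star-shaped.
\end{abstract}

\maketitle

\section{Introduction}
The failure of diffeomorphisms of $S^{n-1}$ to extend over the ball
$D^n$ is measured by the cokernel $\Gamma_n$ of the restriction map
$\Diff^+(D^n)\ra\Diff^+(S^{n-1})$. This group vanishes for $n\leq 3$,
the case $n=3$ being a theorem of Munkres~\cite{munk60} and
Smale~\cite{smal59}. For $n\geq 5$ it is accessible to surgery
theory~\cite{kemi63}. The dimension in between was settled by
Cerf~\cite{cerf68}, in the following strong form.

\begin{thm}[Cerf]
\label{thm:cerf}
Every orientation preserving diffeomorphism of $S^3$ is isotopic to the
identity. In particular, every diffeomorphism of $S^3$ extends to a
diffeomorphism of~$D^4$, so that $\Gamma_4=0$.
\end{thm}

Cerf's proof fills a monograph; see~\cite{survey} for an overview.
The theorem also follows from the Smale conjecture, proved by
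Hatcher~\cite{hatc83} and, using Ricci flow, by
Bamler--Kleiner~\cite{bakl19}. Eliashberg~\cite{elia92} obtained
$\Gamma_4=0$ from the classification of tight contact structures on
$S^3$ and fillings by holomorphic discs; that argument was worked out by
Geiges--Zehmisch~\cite{geze10}. The most elementary earlier proof known
to us is that of Laudenbach~\cite{laud23}, which grew out of his work
with Blank~\cite{labl79}. It removes the negative contacts between two
foliations of $S^2\times [0,1]$ with the help of unfoldings of
singularities, isotopies along saturated sets, and Dehn modifications of
the ambient manifold.

The proof below yields the full Theorem~\ref{thm:cerf} from Alexander's
theorem, Smale's theorem and general position. It has one kind of
building block and one exceptional configuration, and it needs no normal
form beyond the Morse lemma.

The framework is Cerf's: one parametrises the balls bounded by spheres in
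$\R^3$, continuously up to isotopy and additively with respect to
Alexander's surgeries~\cite{alex24}. Cutting along finitely many planes,
and tilting the vertical direction so as to see graphs, are devices
from~\cite{hatc83}. Signs of tangencies are central to \cite{labl79}
and~\cite{laud23}. The analysis of a level curve with two saddles, and
detours around a stratum of codimension one, can be found
in~\cite[Section~3]{laud23}. Our contribution is to let the signs dictate
the cutting. The pieces may then have any number of tangencies,
degenerate or not, and still become star-shaped after a convex choice.
Births, deaths, and crossings of saddles of equal sign need no
discussion, and all the identities required for additivity reduce to the
case of surfaces of revolution.

Section~\ref{section:idea} explains the plan and fixes the terminology.
In Section~\ref{section:extension} we deduce the theorem from two
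propositions. The first is proved in Section~\ref{section:cutting},
after preparations in Sections \ref{section:sums}
and~\ref{section:elementary}; the second in
Section~\ref{section:saddles}.

\section{Idea of the proof}
\label{section:idea}
Any $\varphi\in\Diff^+(D^3)$ can be joined to the inclusion by a path of
embeddings $D^3\ra\R^3$. The boundary spheres form a loop, and $\varphi$
is the monodromy of the balls they bound. This monodromy is trivial if we
can select, continuously along the loop, an isotopy class of
parametrisations of each ball.

A star-shaped ball has an obvious such class. So does a ball all of whose
boundary saddles face the same way, up or down, since a level preserving
isotopy makes it star-shaped. A generic sphere can be cut along
horizontal discs into spheres of this kind, and the parametrisations of
the pieces can be added up. In a generic loop this fails only when two
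saddles facing opposite ways pass through the same level. There we make a
detour on which one of the two is cancelled.

\subsection{Classical tools}
Everything is smooth, paths being allowed finitely many breaks.
We freely use isotopy extension (also with parameters), the uniqueness of
collars and tubular neighbourhoods, the Schoenflies theorem in the plane,
and the disc theorem: two orientation preserving embeddings of $D^n$ in a
connected oriented $n$-manifold without boundary are ambient isotopic,
cf.~\cite{hirs76}. Beyond that we need three results.
\begin{itemize}
\item[(A)] Every embedded $2$-sphere in $\R^3$ bounds an embedded
$3$-ball; see \cite{alex24} and \cite[Theorem~1.1]{hatc3m}. Hence a
$2$-sphere in $S^3$ bounds a ball on either side.
\item[(S)] The group of diffeomorphisms of $D^2$ equal to the identity
near $\partial D^2$ is contractible, and $\SO(3)\ra\Diff^+(S^2)$ is a
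homotopy equivalence~\cite{smal59}.
\item[(T)] Consider a path of functions on $S^2$ whose ends are Morse
functions with distinct critical values. It can be approximated, with
ends fixed, by a path $f_t$ of the following kind. Each $f_t$ has
finitely many critical points. Their values are distinct except for
finitely many~$t$. For such a~$t$, the function $f_t$ is Morse, exactly
two critical points share a value, and the difference of these two
critical values has non-zero $t$-derivative. This is a standard
application of Thom transversality, see~\cite[Chapter~I]{cerf70}.
\end{itemize}

\subsection{Markings}
By a {\bf sphere} we mean a submanifold $S\subset\R^3$ diffeomorphic
to~$S^2$. We write $B_S$ for the ball it bounds. A {\bf marking} of $S$
is a path component of the space of orientation preserving
diffeomorphisms $D^3\ra B_S$. Let $\MM(S)$ be the set of markings. Each
$g\in\Diff^+(\R^3)$ maps $\MM(S)$ to $\MM(gS)$ by composition.

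A path of spheres can be written as $S_t=g_tS_0$, with $g_t$ an ambient
isotopy starting at the identity. We call a family $\tau_t\in\MM(S_t)$
{\bf parallel} if $\tau_t=g_t\tau_0$, and say that $\tau_0$ is
{\bf transported} to~$\tau_t$. Two choices of $g_t$ differ by an isotopy
preserving~$B_{S_0}$, so the choice is irrelevant. By isotopy extension
with a parameter, transport depends only on the homotopy class of the
path relative to its end points. A {\bf parallel marking} of a set of
spheres is a choice of marking for each member that is parallel along all
paths in the set.

Write $\Diff_c$ for compactly supported diffeomorphisms.

\begin{lem}
\label{lem:torsor}
If $A\subset\Int B_S$ is open and diffeomorphic to~$\R^3$, then
$\pi_0\Diff_c(A)$ acts freely and transitively on~$\MM(S)$.
\end{lem}

\begin{proof}
By (S), the fibration $\Diff^+(D^3)\ra\Diff^+(S^2)$ has connected base
and is onto on~$\pi_1$. Together with the uniqueness of collars, this
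shows that $\pi_0\Diff_c(\Int D^3)\ra\pi_0\Diff^+(D^3)$ is bijective,
which is the claim for $A=\Int B_S$. In general, regard the inclusion
$A\subset\Int B_S$ as an orientation preserving embedding $\R^3\ra\R^3$.
On any compact ball it agrees with a diffeomorphism isotopic to the
identity, so it induces the identity on $\pi_0\Diff_c(\R^3)$.
\end{proof}

We write points of $\R^3$ as $(p,z)\in\R^2\times\R$ and set $r=|p|$. The
words {\bf symmetric} and {\bf equivariant} refer to the rotations about
the $z$-axis.

\begin{lem}
\label{lem:symmetric}
For a symmetric sphere $S$ there are equivariant orientation preserving
diffeomorphisms $D^3\ra B_S$, and they all define the same
marking~$\rho(S)$.
\end{lem}

\begin{proof}
The orbit space of $S$ is an arc in a half-plane with both ends on the
axis. It cuts off a half-disc, whence the existence. Now let
$\varphi\in\Diff^+(D^3)$ be equivariant. It preserves the axis and acts
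on the normal planes by non-zero complex scalars, so it also preserves
the direction of the axis. After an equivariant isotopy it is the
identity near the axis. It then has the form
$(q,\theta)\mapsto(k(q),\theta+\alpha(q))$, where $q$ ranges over the
half-disc of orbits, and the real function $\alpha$ vanishes near the
axis. Scale $\alpha$ to zero, and use (S) to deform $k$ to the identity
relative to a neighbourhood of the axis.
\end{proof}

The marking $\rho$ is respected by equivariant elements of
$\Diff^+(\R^3)$. It is also respected by the half-turn $\kappa$ about a
horizontal coordinate axis, because conjugation by $\kappa$ preserves
equivariance and $\kappa|_{D^3}$ is isotopic to the identity.

\subsection{Tangencies}
A {\bf tangency} of $S$ is a critical point of the height
function~$z|_S$. It is {\bf positive} or {\bf negative} according as the
outer unit normal $\nu$ of $B_S$ there is $\partial_z$ or~$-\partial_z$.
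A {\bf centre} is a non-degenerate local extremum of~$z|_S$. All other
tangencies, degenerate ones included, are called {\bf non-central}.

\begin{defn}
A sphere $S$ is {\bf elementary} if its non-central tangencies all have
the same sign. A finite, possibly empty, union $L$ of horizontal planes
is {\bf adapted} to $S$ if it is transverse to $S$ and no component of
$S\setminus L$ contains non-central tangencies of both signs. If there is
such an~$L$, we call $S$ {\bf unmixed}.
\end{defn}

A tangency is non-central precisely when the Gau{\ss} curvature there is
non-positive. This is a closed condition, so the three properties just
defined are open conditions on~$S$. They are also invariant under
{\bf horizontal diffeomorphisms}, i.e.\ those of the form
$(p,z)\mapsto(k_z(p),z)$ with $k_z\in\Diff^+(\R^2)$. Since
$\Diff^+(\R^2)$ is connected, so is the group of horizontal
diffeomorphisms.

\subsection{Necks}
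\label{subsection:necks}
Let $Q=\{r\leq 2,\ |z|\leq 1\}$ and $Z=Q\cap\{r=1\}$. Fix a symmetric
disc $C_+\subset\{r\leq 1,\ 0<z\leq 1\}$ that agrees with $Z$ near $z=1$
and whose only tangency is a non-degenerate minimum. Let $C_-$ be its
mirror image in $\{z=0\}$.

A {\bf neck} of $S$ is an embedding $n\co Q\ra\R^3$ with $n^{-1}(S)=Z$,
considered up to isometries of~$Q$. Its {\bf core} is the disc
$n(\{r\leq 1,\ z=0\})$. {\bf Surgery} along $n$ replaces $n(Z)$ by
$n(C_+\cup C_-)$ and turns $S$ into two disjoint spheres, always denoted
by $S_1,S_2$. One of them may enclose the other. A neck is
{\bf symmetric} if it has an equivariant representative, and
{\bf horizontal} if $z\circ n$ is an affine function of~$z$.

A horizontal closed disc $D$ is a {\bf compressing disc} if
$D\cap S=\partial D$ and there is no tangency on~$\partial D$. By isotopy
extension in the plane, $D$ is the core of a horizontal neck lying in any
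given neighbourhood of~$D$. The neck can be chosen smoothly along a path
of pairs $(S,D)$, and symmetric if the pair is. Two horizontal necks with
the same core are isotopic through such necks: shrink both towards the
core and use that $\Diff^+(D^2)$ is connected. Since the part of $S_i$
outside the neck is connected, we have:
\begin{itemize}
\item[$(*)$] Surgery along a horizontal neck creates two centres and no
other tangencies. On each~$S_i$, the signs of the old tangencies are
either all preserved or all reversed.
\end{itemize}

\section{From the marking to the extension}
\label{section:extension}
Cerf's theorem rests on the next two propositions, which will be proved
in Sections \ref{section:cutting} and~\ref{section:saddles}.

\begin{prop}
\label{prop:unmixed}
The set of unmixed spheres has a parallel marking~$\sigma$.
\end{prop}

\begin{prop}
\label{prop:crossing}
The marking $\sigma$ constructed for Proposition~\ref{prop:unmixed} has
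the following property. Let $S_t$ be a path of spheres such that
$z|_{S_0}$ is a Morse function whose critical values are distinct, except
that two saddles of opposite sign lie at the same height. Assume that the
difference of their heights has non-zero derivative at $t=0$. Then, for
small $t>0$, the path transports $\sigma(S_{-t})$ to~$\sigma(S_t)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cerf}]
Given $\varphi\in\Diff^+(D^3)$, choose embeddings
$\varphi_t\co D^3\ra\R^3$, $t\in[0,1]$, with $\varphi_0$ the inclusion
and $\varphi_1=\varphi$. Perturb their last components so that the
functions $z\circ\varphi_t|_{S^2}$ are as in~(T). The spheres
$\varphi_t(S^2)$ form a loop based at~$S^2$, and transport around this
loop is given by $[\psi]\mapsto[\varphi\circ\psi]$.

A sphere with finitely many tangencies is unmixed unless it has two
non-central ones of opposite sign at the same height. So the loop leaves
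the set of unmixed spheres at finitely many times only, each as in
Proposition~\ref{prop:crossing}. By the two propositions, transport around
the loop fixes $\sigma(S^2)$. Hence $\varphi$ is isotopic to the
identity.

Thus $\MM(S^2)$ is a single point, and $\Diff_c(\R^3)$ is connected by
Lemma~\ref{lem:torsor}. The disc theorem allows us to isotope any
$g\in\Diff^+(S^3)$ into $\Diff_c(\R^3)$, so $g$ is isotopic to the
identity. Choose an isotopy $g_s$, $s\in[0,1]$, with $g_1=g$ and $g_s$
the identity for $s\leq 1/2$. Then $sx\mapsto sg_s(x)$, $x\in S^3$,
extends $g$ to a diffeomorphism of~$D^4$. The orientation reversing case
follows by composing with a reflection.
\end{proof}

\section{Sums of markings}
\label{section:sums}
The necks in this section need not be horizontal.

\begin{prop}
\label{prop:sum}
To every neck $n$ of a sphere $S$ and markings $\tau_i\in\MM(S_i)$,
$i=1,2$, one can assign a marking $\tau_1*\tau_2=\tau_2*\tau_1\in\MM(S)$
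such that:
\begin{itemize}
\item[(1)] The assignment commutes with the action of $\Diff^+(\R^3)$. In
particular, along a path of pairs $(S,n)$ the sum of parallel families is
parallel.
\item[(2)] If $S$ and $n$ are symmetric, then
$\rho(S_1)*\rho(S_2)=\rho(S)$.
\item[(3)] Given two disjoint necks of $S$ and markings of the three
spheres obtained by surgery along both, the two orders of summation give
the same marking of~$S$.
\end{itemize}
\end{prop}

The following lemma shows that (1) and (2) leave no choice in the
definition.

\begin{lem}
\label{lem:model}
Let $S$ have one neck or two disjoint necks, and let $\tau_i$ be markings
of the spheres $S_i$ obtained by surgery along all of them. Then some
$g\in\Diff^+(\R^3)$ makes $S$ and the necks symmetric and satisfies
$g\tau_i=\rho(gS_i)$ for all~$i$.
\end{lem}

\begin{proof}
Let $Y$ be the union of $S$ and the necks, and call the components of its
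complement {\bf chambers}. We first work in $S^3=\R^3\cup\{\infty\}$. The
necks cut $S$ into two discs and possibly an annulus. So we can map $S$
to the unit sphere in such a way that each cylinder $n(Z)$ goes
equivariantly to a band of latitudes, after reflecting $Q$ if necessary.
Span each band by a symmetric neck on the appropriate side. Our map
extends to an orientation preserving diffeomorphism from a regular
neighbourhood of $Y$ to one of the symmetric configuration, matching the
necks. These neighbourhoods are bounded by $2$-spheres. By~(A) their
complementary regions are balls, and by~(S) the map extends over them.
Every chamber of the symmetric configuration meets the axis. We may
therefore send $\infty$ to the axis, and then back to $\infty$ by an
equivariant rotation of~$S^3$. This gives~$g$, apart from the condition
on the markings. We also see that the bounded chambers are diffeomorphic
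to~$\R^3$, and that there are as many of them as spheres~$S_i$.

Let $A_i$ be the chamber adjoining $S_i$ from the inside. For $j\neq i$
it lies in $B_{S_j}$ if $S_j$ encloses~$S_i$, and misses $B_{S_j}$
otherwise. Number the spheres so that enclosed ones come before those
enclosing them. By Lemma~\ref{lem:torsor},
\begin{itemize}
\item[$(**)$] $\pi_0\Diff_c(A_i)$ acts freely and transitively on
$\MM(S_i)$, and it acts trivially on $\MM(S_j)$ for $j<i$.
\end{itemize}
So we achieve $g\tau_i=\rho(gS_i)$ for $i=1,2,\ldots$ in turn by
precomposing $g$ with elements of $\Diff_c(A_i)$.
\end{proof}

Notice that $A_i$ misses $B_{S_j}\supset A_j$ for $j<i$. So the $A_i$ are
distinct, and they are all the bounded chambers.

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
With $g$ as in the lemma, set $\tau_1*\tau_2:=g^{-1}\rho(gS)$. To see that
this is independent of~$g$, suppose that $h\in\Diff^+(\R^3)$ maps a
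symmetric pair $(S,n)$ to a symmetric pair, and that
$h\rho(S_i)=\rho(hS_i)$ for $i=1,2$. We must show $h\rho(S)=\rho(hS)$.

Composing $h$ with $\kappa$ if necessary, we may assume that it is
equivariant on the neck. In the half-plane of orbits, either
configuration is an arc with its ends on the axis, running once through a
rectangle based on the axis. Up to diffeomorphism, such a figure is
determined by which of its three complementary regions is unbounded, and
$h$ respects this. So after composing $h$ with an equivariant
diffeomorphism we may assume that $h$ preserves $S$ and fixes the neck
pointwise.

Apply (S) to the two discs of $S$ outside the neck, and then the
uniqueness of collars. This isotopes~$h$, still preserving $S$ and fixing
the neck, until it is the identity near $Y=S\cup n(Q)$. It then restricts
to elements $h_i\in\Diff_c(A_i)$. The unbounded chamber misses $B_S$,
$B_{S_1}$ and~$B_{S_2}$, so it can be ignored. Since $h$ fixes
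$\rho(S_1)$ and $\rho(S_2)$, we conclude from $(**)$ that first $h_1$ and
then $h_2$ is trivial in $\pi_0\Diff_c(A_i)$. Hence $h$ fixes~$\rho(S)$.

Properties (1) and (2) now hold by definition. For (3), the lemma and (1)
allow us to assume that $S$ and both necks are symmetric, and that the
three markings are given by~$\rho$. By~(2), both sums then
equal~$\rho(S)$.
\end{proof}

\section{Elementary spheres}
\label{section:elementary}
By $(*)$, surgery along a horizontal neck splits an elementary sphere
into elementary spheres.

\begin{prop}
\label{prop:elementary}
The set of elementary spheres has a parallel marking $\varepsilon$ such
that $\varepsilon(S)=\varepsilon(S_1)*\varepsilon(S_2)$ for every
horizontal neck.
\end{prop}

\begin{proof}
Let $\EE_-$ and $\EE_+$ be the sets of spheres whose negative,
respectively positive, tangencies are all centres. These sets are open,
they are exchanged by~$\kappa$, and their union is the set of elementary
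spheres.

\vspace{1mm}

(i) We first make a sphere $S\in\EE_-$ star-shaped. The Gau{\ss} map
$\nu\co S\ra S^2$ has degree~$1$, and its Jacobian is positive at each
preimage of~$-\partial_z$. So there is exactly one negative tangency, the
lowest point of~$S$.

Call $o\in\Int B_S$ {\bf low} if $S\cap\{z\leq z(o)\}$ is the graph, over
a convex disc, of a function with positive definite Hessian. This is an
open condition on $(S,o)$. The low points are all the points of
$\Int B_S$ below a certain height, and they form a non-empty convex set.

Let $o$ be low, and let $E$ be the radial vector field $x\mapsto x-o$. We
have $\langle E,\nu\rangle>0$ on $S\cap\{z\leq z(o)\}$ by convexity, and
also at the tangencies above~$o$, since these are positive. So the
compact set $\{\langle E,\nu\rangle\leq 0\}\subset S$ lies above~$o$, and
the horizontal part of $\nu$ has no zeros on it. Extending a large
multiple of that part and cutting it off, we find a horizontal vector
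field $W$ on $\R^3$ with
\begin{equation}
\label{eqn:W}
\text{compact support in $\{z>z(o)\}$}\quad\text{and}\quad
\langle E+W,\nu\rangle>0\ \text{on $S$}.
\end{equation}
The flows $\Phi^E_t$ and $\Phi^{E+W}_t$ are complete and multiply
$z-z(o)$ by~$e^t$. In backward time, either of them moves any compact set
permanently below the support of~$W$. Hence
\[ \psi:=\lim_{t\ra\infty}\Phi^E_t\circ\Phi^{E+W}_{-t} \]
exists, the limit being attained in finite time on compact sets. It is a
horizontal diffeomorphism, whose inverse is obtained by exchanging the
two flows. It is the identity on $\{z\leq z(o)\}$, and it takes $E+W$
to~$E$. So $\psi S$ is transverse to the rays from~$o$. Its radial
projection to $S^2$ is a covering, hence a diffeomorphism; this is what
we mean by {\bf star-shaped}.

\vspace{1mm}

(ii) The diffeomorphisms $D^3\ra B_{\psi S}$ of the form
$x\mapsto o+\mu(x)x$, with $\mu$ a positive function, make up a non-empty
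convex set. They define a marking of~$\psi S$; let $\varepsilon_-(S)$ be
its image under~$\psi^{-1}$. This marking is parallel as $(S,o,W)$
varies. For fixed $(S,o)$, condition \eqref{eqn:W} is convex in~$W$. For
fixed~$W$, it is open in $(S,o)$. As the set of low points is connected,
$\varepsilon_-(S)$ depends on $S$ only, and $\varepsilon_-$ is a parallel
marking of~$\EE_-$. If $S$ is symmetric, we can take $o$ on the axis and
average $W$ and $\mu$ over the rotations, so $\varepsilon_-(S)=\rho(S)$.

On $\EE_+$ we put $\varepsilon_+(S):=\kappa\,\varepsilon_-(\kappa S)$. A
sphere $S\in\EE_+\cap\EE_-$ has two centres and no other tangencies, so
it is the image of a symmetric round sphere under a horizontal
diffeomorphism. Indeed, the Morse lemma provides one near the bottom and
one near the top, isotopy extension continues both to the middle level,
and there they can be matched because $\Diff^+(D^2)$ is connected. Thus
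$S$ is joined within $\EE_+\cap\EE_-$ to a sphere on which
$\varepsilon_+=\rho=\varepsilon_-$. It follows that $\varepsilon_+$ and
$\varepsilon_-$ combine to a parallel marking~$\varepsilon$. It is
respected by $\kappa$ and equals $\rho$ on symmetric elementary spheres.

\vspace{1mm}

(iii) It remains to prove
$\varepsilon(S)=\varepsilon(S_1)*\varepsilon(S_2)$. By
Proposition~\ref{prop:sum}, this holds if $S$ and the neck are symmetric,
and its validity is unaffected by deformations through elementary spheres
with horizontal necks. In view of Section~\ref{subsection:necks}, it
suffices to deform $S$ and the core $D$ to a symmetric pair, keeping $S$
elementary and $D$ a compressing disc.

We may assume $S\in\EE_-$. Choose a low point $o$ below the level of~$D$,
and apply a horizontal isotopy from the identity to~$\psi$, followed by a
translation and a dilation. Then $S$ is star-shaped about the low point
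$o=0$, and $D\subset\{z=1\}$. Write $S=\{N=1\}$, with
$N\co\R^3\setminus\{0\}\ra(0,\infty)$ positively homogeneous of
degree~$1$. In $\{z<0\}$ the sphere has positive curvature, so there the
Hessian of $N$ is positive semi-definite with radial kernel. Hence
\begin{equation}
\label{eqn:H}
\text{$N|_{\{z=-1\}}$ has positive definite Hessian.}
\end{equation}
Conversely, any sphere that is star-shaped about $0$ and satisfies
\eqref{eqn:H} lies in~$\EE_-$, since the sign of a tangency is then the
sign of its height.

Choose a compactly supported isotopy $k_s$ of $\R^2$ that moves $D$ to a
round disc centred on the axis. Extend it to $\R^3\setminus\{0\}$ by
$(p,z)\mapsto(z\,k_s(p/z),z)$ for $z>0$ and by the identity for
$z\leq 0$. This commutes with dilations, so it keeps $S$ star-shaped, and
it does not affect~\eqref{eqn:H}. Thus we may assume that $D$ is
symmetric.

Finally, let $\overline{N}$ be the rotational average of~$N$, and
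consider the star-shaped spheres $\{(1-s)N+s\overline{N}=1\}$,
$s\in[0,1]$. The function $N-1$ vanishes on~$\partial D$, has a constant
sign on $\Int D$, and its derivative along the outer normal of
$\partial D$ in the plane has the opposite sign. These properties and
\eqref{eqn:H} survive averaging and convex combination. So all these
spheres are elementary with compressing disc~$D$, and the last one is
symmetric.
\end{proof}

\section{Cutting along planes}
\label{section:cutting}
Let $L$ be a finite union of horizontal planes, and $\UU_L$ the open set
of spheres to which $L$ is adapted. An {\bf $L$-neck} is a horizontal
neck with $n^{-1}(L)=Q\cap\{z=0\}$. A sphere transverse to $L$ and meeting
it has an $L$-neck, since an innermost circle of $S\cap L$ bounds a
compressing disc. Surgery along an $L$-neck lowers the total number of
circles in $L$ by one. If $S\in\UU_L$, then $S_1,S_2\in\UU_L$ by~$(*)$.

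\begin{lem}
\label{lem:L}
There is a parallel marking $\sigma_L$ of $\UU_L$ such that
$\sigma_L(S)=\varepsilon(S)$ if $S\cap L=\emptyset$, and
\begin{equation}
\label{eqn:add}
\sigma_L(S)=\sigma_L(S_1)*\sigma_L(S_2)
\end{equation}
for every $L$-neck.
\end{lem}

\begin{proof}
We use induction on the number of circles in $S\cap L$, which is locally
constant on~$\UU_L$. If there are none, $S$ is elementary and we
take~$\varepsilon(S)$. Otherwise we choose an $L$-neck and define
$\sigma_L(S)$ by~\eqref{eqn:add}.

Two $L$-necks with the same core are isotopic through $L$-necks, so they
give the same result by induction and Proposition~\ref{prop:sum}~(1). If
the cores differ, they are disjoint, and we may shrink the necks until
these are disjoint, too. After surgery along either neck, the inductive
hypothesis lets us apply \eqref{eqn:add} to the other. The two results
then agree by Proposition~\ref{prop:sum}~(3). Lastly, $\sigma_L$ is
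parallel because an $L$-neck can be carried along with any small
deformation of~$S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unmixed}]
We set $\sigma:=\sigma_L$ on~$\UU_L$, and have to show that
$\sigma_L(S)=\sigma_{L'}(S)$ for $S\in\UU_L\cap\UU_{L'}$. As $L\cup L'$
is also adapted to~$S$, we may assume $L\subset L'$. Argue by induction
on the number of circles in $S\cap L'$. If there are none, both markings
equal~$\varepsilon(S)$.

Otherwise choose an $L'$-neck. If $S$ meets~$L$, we take its core in~$L$,
so that it is an $L$-neck as well, and \eqref{eqn:add} holds. If $S$
misses~$L$, then so do $S_1$ and~$S_2$, and \eqref{eqn:add} holds by
Proposition~\ref{prop:elementary}. In either case, induction gives
\[ \sigma_L(S)=\sigma_L(S_1)*\sigma_L(S_2)
=\sigma_{L'}(S_1)*\sigma_{L'}(S_2)=\sigma_{L'}(S).\qedhere \]
\end{proof}

\section{Two saddles of opposite sign}
\label{section:saddles}
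In this section a subscript on $S$ denotes a path parameter.
Proposition~\ref{prop:crossing} reduces to the following lemma, in which
markings no longer appear.

\begin{lem}
\label{lem:detour}
Let $S_t$ be a path of spheres such that the only non-central tangencies
of $S_0$ are two non-degenerate saddles $a,b$ of opposite sign at
height~$0$. Assume that the difference $\delta(t)$ of their heights on
$S_t$ satisfies $\delta'(0)\neq 0$. Then, for small $t_0>0$, the path
$S_t$, $|t|\leq t_0$, is homotopic relative to its end points to a path
of unmixed spheres.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Say the two saddles lie at height~$0$. Choose $L$ transverse to~$S_0$,
with a plane between any two consecutive critical levels. Remove the
circles of $S_0\cap L$ by successive surgeries along $L$-necks that stay
away from $\{z=0\}$, and carry these necks along with $S_t$ for
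small~$|t|$. This produces finitely many paths of spheres~$S_t^j$.

For $t\neq 0$, add to $L$ a plane between the two saddles. The resulting
$L_t$ is adapted to~$S_t$, and our necks are $L_t$-necks. By
\eqref{eqn:add}, the marking $\sigma(S_t)$ is the iterated sum of the
$\sigma(S_t^j)$. By Proposition~\ref{prop:sum}~(1) it is enough to show
that each $\sigma(S^j_{-t})$ is transported to~$\sigma(S^j_t)$. If
$S_0^j$ does not contain both of the two saddles, it has at most one
non-central tangency, and the path $S^j_t$ consists of unmixed spheres.
If it contains both, it has no other non-central tangency, and
Lemma~\ref{lem:detour} applies. Either way the claim follows from
Proposition~\ref{prop:unmixed}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
Write $S=S_0$ and $K=S\cap\{z=0\}$.

\vspace{1mm}

(i) We begin by determining~$K$. The only tangencies off $K$ are centres,
so by Morse theory each component of $S\setminus K$ is an open disc
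containing exactly one tangency. Hence $K$ is connected. It is a graph
with two $4$-valent vertices $a$ and~$b$, embedded both in $S$ and in the
plane $\{z=0\}$.

Suppose all four edges join $a$ to~$b$. In an oriented sphere or plane,
the cyclic order of four such edges at $b$ is the reverse of that at~$a$.
So the orientations of $S$ and the plane agree at $a$ if and only if they
agree at~$b$. This means that $a$ and $b$ have the same sign, contrary to
our assumption.

Therefore $K$ consists of two edges from $a$ to $b$ and a loop at each
vertex. In the plane, the loops cannot each enclose the other. Say the
loop $\ell$ at $a$ bounds a closed planar disc $D$ with $b\notin D$.
Since $K\setminus\ell$ is connected, we have $D\cap S=\ell$. For the same
reason, $\ell$ bounds a closed disc $\Delta\subset S$ whose interior is a
component of $S\setminus K$. At~$a$, both discs have a corner and fill the
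quadrant between the two ends of~$\ell$. Applying $\kappa$ if necessary,
we assume $\Delta\subset\{z\geq 0\}$. The tangencies on $\Delta$ are $a$
and a maximum~$e$.

\vspace{1mm}

(ii) Next we turn $\Delta$ into a graph. Let $R$ be the compact region
bounded by $D\cup\Delta$. The connected set $S\setminus\Delta$ misses
$\partial R$ and contains $b\notin R$, so $R\cap S=\Delta$. Let $\nu'$ be
the unit normal field of $S$ that points out of $R$ along $\Int\Delta$. It
equals $\partial_z$ at the highest point $e$ of~$R$. It also equals
$\partial_z$ at~$a$, near which $R$ lies above $D$ and below~$\Delta$. So
there is a compactly supported horizontal vector field $W$ with
$\langle\partial_z+W,\nu'\rangle>0$ on~$\Delta$.

Apply to the whole path the horizontal diffeomorphism that fixes
$\{z=0\}$ and takes $\partial_z+W$ to~$\partial_z$; this affects neither
hypothesis nor conclusion. Now an ascending vertical line leaves $R$
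whenever it meets $\Int\Delta$, and it can enter $R$ only through~$D$. So
$\Delta$ projects bijectively onto~$D$. By transversality, a
neighbourhood of $\Delta$ in $S$ is the graph of a function $f$ on a
neighbourhood of~$D$, with no critical points other than those given by
$a$ and~$e$. Fix a compact neighbourhood $V$ of $R$ that meets $S$ only
in this graph. In particular, $b\notin V$.

\vspace{1mm}

(iii) We replace the given path by one that moves $b$ only. Let $\beta_u$
be the flow of $\chi\partial_z$, where $\chi$ is a bump function equal to
$1$ near~$b$, supported away from $V$ and the other tangencies. Take
$\delta(t)$ to be the height of $b$ minus that of~$a$. For $(t,u)$ near
$(0,0)$, the sphere $\beta_uS_t$ has just two non-central tangencies, and
their heights differ by $\delta(t)+u$. So it is unmixed off the curve
$u=-\delta(t)$, which is transverse to both coordinate axes. It therefore
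suffices to prove the conclusion of the lemma for the path $\beta_uS$,
$|u|\leq 2\eta$, with $\eta>0$ as small as we like.

\vspace{1mm}

(iv) We now cancel $a$ against~$e$. Close to~$a$, choose two short planar
arcs that cross the two edges from $a$ to $b$ transversely. For small
$\eta>0$ there is a quadrilateral $P$ containing $D$ in its interior,
with the following sides: an arc of $\{f=-\eta\}$ running around the
outside of~$D$; an arc of $\{f=\eta\}$ in the quadrant at $a$ opposite
to~$D$; and two pieces of the short arcs, along which $f$ increases from
$-\eta$ to $\eta$ with positive derivative. We have $|f|\leq\eta$ on
$P\setminus D$. Since $P$ can be taken arbitrarily close to~$D$, we may
assume $P\times[-\eta,\eta]\subset V$.

Choose $\lambda\co[0,\infty)\ra[0,\eta)$ equal to the identity near~$0$,
with $0<\lambda'\leq 1$. Let $f_0$ equal $\lambda\circ f$ on $D$ and $f$
elsewhere. Linear interpolation from $f$ to $f_0$ moves the graph
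within~$R$, and its only effect on the tangencies is to lower the
centre~$e$.

Near $\partial P$, the function $f_0$ is the second component of a
diffeomorphism onto a neighbourhood of the boundary in the rectangle
$[0,1]\times[-\eta,\eta]$. Because diffeomorphisms of $S^1$ extend
over~$D^2$, the germ of this map along $\partial P$ extends to a
diffeomorphism from $P$ onto the rectangle. Let $f_1$ be its second
component on~$P$, and $f_1=f$ elsewhere. Then $f_1$ has no critical
points. Linear interpolation from $f_0$ to $f_1$ moves the graph within
$P\times[-\eta,\eta]$.

Both interpolations take place in~$V$, which contains no other part
of~$S$. Together they give a path of embedded spheres $S^s$,
$s\in[0,1]$, with $S^0=S$. Apart from~$b$, the non-central tangencies of
$S^s$ lie at heights in $[-\eta,\eta]$. They all lie on a graph over the
connected set~$P$, so they have the same sign. On $S^1$ there are none.

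\vspace{1mm}

(v) Consider the rectangle of spheres $\beta_uS^s$, where $|u|\leq 2\eta$
and $s\in[0,1]$. Its side $s=0$ is the path from~(iii). On the sides
$u=\pm 2\eta$, a single transverse horizontal plane separates the saddle
$\beta_u(b)$ from all other non-central tangencies, so these spheres are
unmixed. On the side $s=1$, that saddle is the only non-central tangency,
so these spheres are elementary. These three sides form the required
path.
\end{proof}

\end{document}
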